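\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}

\title{How Predictable Is a Forgetful Dealer?\\ Sharp Asymptotics for Low Memory Generation of Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many cards must a Dealer give away when it deals $n$ cards using $m$ bits of memory, against a Guesser who remembers everything and tries to predict each draw? Menuhin and Naor showed that the answer is $\Theta(n/m+\log m)$. We show that it is
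\[
(1+o(1))\left(\frac{\pi^2}{6\ln 2}\cdot\frac nm+\ln m\right)
\]
as $m\to\infty$, uniformly in $n\ge m$. The lower bound holds for Dealers that keep secrets and react to the guesses. The upper bound is attained by an open-book Dealer that takes constant time per turn in the worst case.

We also find the additive term. For an explicit function $\Lambda$, the value of the game is $\ln m+\gamma+\Lambda(n/m)$ up to an error of $O(n\ln^2m/m^{3/2})$. This determines the value to within $o(1)$ cards whenever $m\ge n^{2/3}\ln^2 n$.
\end{abstract}

\section{Introduction}

Menuhin and Naor~\cite{MN25} studied the following game. A Dealer produces the cards $1,\dots,n$ one at a time, each exactly once. Before each card is shown, a Guesser names a card, and it scores a point if it is right. The Guesser has unlimited memory and time. The Dealer has fresh randomness in every turn, but carries only $m$ bits from one turn to the next. Let $V(n,m)$ be the expected score when both play optimally.

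For $m\ge n$ the Dealer can deal uniformly, and $V(n,m)$ is the harmonic number $H_n$. For smaller memory, the main theorem of~\cite{MN25} is that $V(n,m)=\Theta(n/m+\log m)$. Its lower bound is $n/(2m)$. Its upper bound comes from a constant-time Dealer with no secrets, and has an unspecified constant. We know of no later improvement of either bound. This leaves open how much unpredictability a bit of memory buys, and whether a Dealer gains a constant factor by hiding its memory, watching the guesses or computing for longer.

\paragraph{Our Contributions:}
We answer these questions. Throughout, $\gamma$ is Euler's constant, $\zeta(2)=\pi^2/6$, and
\[
c=\frac{\pi^2}{6\ln2}=2.3731\ldots
\]

\begin{theorem}\label{thm:main}
For all $2\le m\le n$,
\[
V(n,m)=\ln m+\gamma+\Lambda(n/m)+O\!\left(\frac{n\ln^2m}{m^{3/2}}\right),
\]
where $\Lambda$ is the function defined in~\eqref{eq:Lambda}. It satisfies $\Lambda(1)=0$ and, as $u\to\infty$,
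\begin{equation}\label{eq:asym}
\Lambda(u)=cu-\frac c2+\frac{\ln2}{2}-\frac{\zeta(3)}{\zeta(2)}-\ln c+o(1).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
The following hold as $m\to\infty$.
\begin{enumerate}
\item $V(n,m)=(1+o(1))(cn/m+\ln m)$, uniformly in $n\ge m$.
\item If $n^{2/3}\ln^2n\le m=o(n)$, then $V(n,m)=cn/m+\ln m+c_0+o(1)$, where $c_0\approx-1.858$.
\item If $m/n\to\alpha\in(0,1]$, then $V(n,m)=H_n+\ln\alpha+\Lambda(1/\alpha)+o(1)$.
\end{enumerate}
\end{corollary}

Secrets and access to the guesses turn out to be worth exactly nothing (Lemma~\ref{lem:time}). We do not claim that the Dealer behind Theorem~\ref{thm:main} is efficient. To first order, however, running time is worth nothing either.

\begin{theorem}\label{thm:fast}
There is an open-book Dealer with $m$ bits of memory that ignores the guesses, takes worst-case constant time per turn after initialization, and concedes at most $(1+o(1))(cn/m+\ln m)$ points in expectation, as $m\to\infty$ and uniformly in $n\ge m$.
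\end{theorem}

\subsection{Related Work}

\paragraph{Card Guessing with Limited Memory:}
The version in which the Guesser is the limited player was treated in~\cite{MN22}. From~\cite{MN25} we take the model, the myopic Guesser, the observation that the memory state determines the set of drawn cards, the use of mini-decks, and a data structure for sampling from a dynamic subset. The lower bound of~\cite{MN25} compresses the permutation using memory snapshots and then passes from Shannon entropy to guessing probability. Ours works with the guessing probability from the start.

\paragraph{Set Systems with Many Chains:}
The sets that a Dealer can reach form a small family, and each deal is a maximal chain in it. Johnson, Leader and Russell~\cite{JLR15} asked how many maximal chains a family of given size can contain. The question was recently tied to space-time tradeoffs for TSP~\cite{ANW26,DK26}, and Andoni, Dallant, Kozma and Yu~\cite{ADKY26} characterized the answer for families of exponential size by an entropy optimization problem. Their witnesses assign random times to the elements and keep the entropy at every threshold within a budget. Our construction in Section~\ref{sec:upper} has this form too. The objective differs: counting chains concerns the entropy of the whole permutation, while the Guesser exploits the most likely next card. We do not use their results.

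\paragraph{Shuffle Buffers and Juggling:}
Drawing at random from a buffer and refilling it from a stream is a folklore way to shuffle data. The stationary law of the buffer has geometric gaps, as in the product formulas for reverse juggling chains~\cite{Knu16,AL17}. We derive the little that we need.

\subsection{Results and Structure}

\paragraph{Score as Time:}
In Section~\ref{sec:prelim} we run the game in continuous time, at the speed that gives the most likely card rate $1$. The expected score becomes the expected time needed to deal the deck.

\paragraph{Low Memory Dealer:}
In Section~\ref{sec:upper} each card is released at a fixed time and drawn after an exponential delay. We release $m$ cards at once, wait until the entropy of the drawn set reaches $m$ bits, and then release further cards just fast enough to keep it there. Section~\ref{sec:fast} obtains the same leading term in constant time from many small shuffle buffers.

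\paragraph{Lower Bound:}
Section~\ref{sec:lower} makes the following idea rigorous. Suppose that a card is drawn at time $s$. Just before, its chance of being drawn by time $\tau>s$ was at most $1-e^{-(\tau-s)}$. So the draw reveals at least $g(\tau-s)=-\ln(1-e^{-(\tau-s)})$ nats about the drawn set at time $\tau$, and the memory has to hold this information. Each card therefore occupies $\int_0^\infty g=\pi^2/6$ units of memory multiplied by time, while only $m\ln2$ nats are available at any moment. The additive term needs a finer inequality for the beginning of the game.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, $M=m\ln2$, $x_+=\max(x,0)$ and $(f*h)(x)=\int_0^xf(x-s)h(s)\,ds$. Implied constants are absolute. We extend the harmonic numbers linearly between integers. Then $H_x$ is increasing and concave, $H_0=0$, and $H_x=\ln x+\gamma+O(1/x)$ for $x\ge1$. Theorem~\ref{thm:main} is trivial for bounded $m$, so we assume that $m$ is large.

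\subsection{Card Guessing}

The model is that of~\cite{MN25}. The Dealer chooses its card from the turn number, its $m$-bit state and fresh randomness. It then chooses its next state, which may also depend on the guess just made. Against every sequence of guesses, the cards must form a permutation with probability $1$. The value $V(n,m)$ is the infimum over Dealers of the best expected score of a Guesser who sees the past cards. An \emph{open-book} guarantee is one that holds even if the Guesser also sees the state.

\begin{claim}[\cite{MN25}]\label{cl:sets}
For each $j$, at most $2^m$ sets can occur as the set of the first $j$ cards.
\end{claim}
\begin{proof}
Fix a state that can occur after turn $j$, and let all later guesses be $1$. The law of the later cards depends only on the state, and these cards must form the complement of the drawn set. So the state determines that set.
\end{proof}

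\subsection{Dealing in Continuous Time}

\begin{definition}
A \emph{timed shuffle} draws each card $i$ at a finite random time $T_i$, with a predictable rate $r_i(t)\in[0,1]$ that vanishes after $T_i$, and never draws two cards at once. Let $S_t=\{i:T_i\le t\}$, $N(t)=|S_t|$ and $\Theta=\max_iT_i$. The shuffle \emph{fits in $m$ bits} if almost surely every $S_t$ lies in a fixed family $\cF$ that has at most $2^m$ sets of each size.
\end{definition}

\begin{lemma}\label{lem:time}
$V(n,m)$ is the infimum of $\E\Theta$ over timed shuffles that fit in $m$ bits. It does not change if Dealers must be open book and ignore the guesses.
\end{lemma}
\begin{proof}
Let a Dealer play against the myopic Guesser, which names a most likely next card and breaks ties deterministically. Let $p(i\mid h)$ be the probability that $i$ follows the history of draws $h$, and put $p^*(h)=\max_ip(i\mid h)$. Consider the Markov chain on histories that appends $i$ to $h$ at rate $p(i\mid h)/p^*(h)\le1$. Its sequence of draws has the same law as the Dealer's, so it fits in $m$ bits by Claim~\ref{cl:sets}. Its mean holding time at $h$ is $p^*(h)$. Hence $\E\Theta$ is the Guesser's expected score.

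Conversely, take a timed shuffle that fits in $m$ bits. Let $p(S)$ be the probability that it visits $S$, and $p(S,i)$ the probability that it visits $S$ and draws $i$ next. Then
\[
p(S,i)=\E\int_0^\infty\one[S_t=S]\,r_i(t)\,dt\le\E\int_0^\infty\one[S_t=S]\,dt.
\]
Let the Dealer store the index of the drawn set $S$ among the sets of its size in $\cF$, and draw $i$ with probability $p(S,i)/p(S)$. By induction it visits $S$ with probability $p(S)$. Its state is a function of the past cards, so even a Guesser who sees it scores at most $\sum_{S\ne[n]}\max_ip(S,i)\le\E\Theta$.
\end{proof}

We use the following standard facts about counting processes (see~\cite{Bre81}). Each $T_i$ has density at most $1$, and $\int_0^{T_i}r_i$ is a standard exponential variable. For predictable $J_i$, the sum
\begin{equation}\label{eq:mart}
\sum_i\Big(J_i(T_i)\one[T_i\le\tau]-\int_0^\tau r_iJ_i\Big)
\end{equation}
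has mean $0$ and variance $\sum_i\E[J_i(T_i)^2\one[T_i\le\tau]]$, provided the latter is finite. The \emph{drift} of a process is its derivative between draws plus $\sum_ir_iJ_i$, where $J_i$ is its jump if card $i$ is drawn. Thus the increment of the process on $[0,\tau]$ is the integral of its drift plus~\eqref{eq:mart}.

\subsection{The Release Profile}

Define
\[
g(s)=-\ln(1-e^{-s})=\sum_{j\ge1}\frac{e^{-js}}j,\qquad k(s)=se^{-s}+(1-e^{-s})g(s),\qquad\sigma=\ln2.
\]
The function $k(s)$ is the entropy, in nats, of a coin with bias $e^{-s}$. It increases up to $k(\sigma)=\ln2$ and then decreases. Differentiation gives $k'+k=g$, so $k=e^{-s}*g$.

\begin{proposition}[{\cite[Chapter 5, Theorem 5.4]{GLS90}}]
If $g$ is completely monotone, integrable near $0$ and unbounded, then there is a completely monotone function $\rho$, integrable near $0$, with $\rho*g=1$ on $(0,\infty)$.
\end{proposition}

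Our $g$ satisfies these conditions. The resulting $\rho$ is nonnegative and nonincreasing, and its Laplace transform is
\[
\int_0^\infty e^{-\lambda s}\rho(s)\,ds=\Big(\sum_{j\ge1}\frac{\lambda}{j(j+\lambda)}\Big)^{-1}=\frac1{\zeta(2)\lambda}+\frac{\zeta(3)}{\zeta(2)^2}+O(\lambda)\qquad(\lambda\downarrow0).
\]
Hence $\rho$ decreases to $1/\zeta(2)$, and by monotone convergence
\begin{equation}\label{eq:rho}
\int_0^\infty\Big(\rho(s)-\frac1{\zeta(2)}\Big)ds=\frac{\zeta(3)}{\zeta(2)^2}<1.
\end{equation}

Put $f(x)=\ln(2-e^{-x})=\ln2-g(\sigma+x)$. The \emph{release profile} is
\[
A(t)=1\quad(0\le t\le\sigma),\qquad A(\sigma+x)=1+(\rho*f)(x)\quad(x\ge0).
\]
The measure $dA$ includes a unit atom at $0$. Set
\[
\beta(t)=\int_{[0,t]}e^{-(t-s)}\,dA(s),\qquad\nu(t)=A(t)-\beta(t).
\]
In units of $m$ cards, $A$ counts the released cards, $\beta$ those still waiting, and $\nu$ those drawn. Note that $\nu(0)=0$ and $\nu'=\beta$. For $u\ge1$ let $t_u\ge\sigma$ be the solution of $A(t_u)=u$, and define
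\begin{equation}\label{eq:Lambda}
\Lambda(u)=\ln\Big(1+\int_1^ue^{t_v}\,dv\Big).
\end{equation}

\begin{lemma}\label{lem:profile}
\begin{enumerate}
\item On $(\sigma,\infty)$ the derivative $A'$ is positive and bounded. The time $t_u$ is well defined and is $O(u)$. The function $\beta$ lies between two positive constants.
\item $\int_{[0,t]}k(t-s)\,dA(s)=(g*\beta)(t)\le\ln2$, with equality for $t\ge\sigma$.
\item $\Lambda(u)=t_u+\ln\beta(t_u)$. The function $\Lambda$ is Lipschitz and satisfies~\eqref{eq:asym}.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $f(0)=0$, we have $A'(\sigma+x)=(\rho*f')(x)$, where $f'(x)=1/(2e^x-1)$ has integral $\ln2$. This derivative is continuous and positive, and by~\eqref{eq:rho} it tends to $\ln2/\zeta(2)=1/c$. So the positive continuous function $\beta$ also tends to $1/c$. Part 1 follows.

Let $F(t)=\int_{[0,t]}k(t-s)\,dA(s)$. From $k=e^{-s}*g$ we get $F=g*\beta$. For $t\le\sigma$ we have $F=k$. For $t=\sigma+x$,
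\[
F'(t)+F(t)=\int_{[0,t]}g(t-s)\,dA(s)=g(\sigma+x)+(g*\rho*f')(x)=g(\sigma+x)+f(x)=\ln2.
\]
Together with $F(\sigma)=\ln2$, this proves part 2.

The substitution $v=A(s)$ gives $e^{t_u}\beta(t_u)=1+\int_1^ue^{t_v}dv$. This is the identity in part 3, and it shows that $\Lambda'(u)=1/\beta(t_u)$ is bounded. Finally, $\int_\sigma^\infty g=\sum_j2^{-j}j^{-2}=(\zeta(2)-\ln^22)/2$, so~\eqref{eq:rho} gives
\[
A(\sigma+x)=1+\ln2\,\Big(\frac x{\zeta(2)}+\frac{\zeta(3)}{\zeta(2)^2}\Big)-\frac{\zeta(2)-\ln^22}{2\zeta(2)}+o(1).
\]
Solving for $x$ yields $t_u=c(u-\frac12)+\frac{\ln2}2-\frac{\zeta(3)}{\zeta(2)}+o(1)$. As $\beta\to1/c$, we obtain~\eqref{eq:asym}.
\end{proof}

\section{Low-Memory Dealer}\label{sec:upper}

By Lemma~\ref{lem:time} it suffices to describe a timed shuffle. Assume for now that $n\le m^2$.

\begin{construction}[Release Shuffle]
Let $\mu=m-C\sqrt{m\ln m}$, for a large constant $C$. Card $i$ has release time $s_i=0$ if $i\le\mu$, and $s_i=t_{i/\mu}$ otherwise. It is drawn at time $s_i+E_i$, where the $E_i$ are independent standard exponentials.
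\end{construction}

The last release is at time $t^*=t_{n/\mu}=O(m)$, and for $s\le t^*$ exactly $\lfloor\mu A(s)\rfloor$ cards are released by time $s$. Integration by parts shows that, for any continuous $\phi$ with bounded supremum and total variation,
\begin{equation}\label{eq:round}
\sum_i\phi(s_i)=\mu\int_{[0,t^*]}\phi\,dA+O(1).
\end{equation}
This shuffle can visit too many sets. We show that it rarely leaves a small family, and then modify it. Let $P_t$ be the law of $S_t$.

\begin{claim}\label{cl:typical}
There is a constant $C_1$, independent of $C$, such that for every $t$,
\[
\Pr\big[-\ln P_t(S_t)>\mu\ln2+C_1\sqrt{m\ln m}\,\big]\le m^{-30}.
\]
\end{claim}
\begin{proof}
The variable $-\ln P_t(S_t)$ is a sum of independent terms $I_i$, one for each released card. If the card has age $a=t-s_i$, then $I_i$ equals $a$ with probability $e^{-a}$, and $g(a)$ otherwise. So $\E I_i=k(a)$ and $\E[I_i^2e^{I_i/2}]=O(e^{-a/4})$. For $0<\theta\le1/2$ it follows that
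\[
\ln\E e^{\theta I_i}\le\theta k(a)+O(\theta^2e^{-a/4}).
\]
By~\eqref{eq:round} and Lemma~\ref{lem:profile}(2), the terms $k(a)$ sum to at most $\mu\ln2+O(1)$. The terms $e^{-a/4}$ sum to $O(m)$, since $O(m)$ cards are released in each unit of time. Apply Markov's inequality to $e^{\theta\sum_iI_i}$ with $\theta=\sqrt{\ln m/m}$.
\end{proof}

Call $t$ a \emph{grid time} if it is a multiple of $m^{-10}$ in $[0,m^2]$. Call a set $B$ \emph{typical} if $-\ln P_t(B)\le\mu\ln2+C_1\sqrt{m\ln m}$ for some grid time $t$. The empty set is typical, and there are at most $(m^{12}+1)2^\mu e^{C_1\sqrt{m\ln m}}$ typical sets.

Modify the shuffle as follows. If it ever reaches a set that is not typical, it draws the remaining cards one at a time in increasing order, at rate $1$. Every set it can visit is now typical or has the form $B\cup\{i\}\cup[j]$ with $B$ typical. For large $C$ there are at most $2^m$ such sets, so the modified shuffle fits in $m$ bits.

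\begin{theorem}\label{thm:upper}
For all $n\ge m$, we have $V(n,m)\le\ln m+\gamma+\Lambda(n/m)+O(n\sqrt{\ln m}/m^{3/2})$.
\end{theorem}
\begin{proof}
Let $n\le m^2$ and consider the unmodified shuffle. With probability $1-O(m^{-6})$ it ends before time $m^2-1$, no two draws are within $m^{-10}$ of each other, and $S_t$ is typical at every grid time. In that case every visited set is seen at a grid time, and the modification has no effect. So the modification adds $O(nm^{-6})$ to the expected duration.

Let $K$ be the number of cards left at time $t^*$. By~\eqref{eq:round}, $\E K=\mu\beta(t^*)+O(1)$. These cards all have rate $1$, so by concavity and Lemma~\ref{lem:profile}(3),
\[
\E\Theta\le t^*+\E H_K\le t^*+H_{\E K}=\ln\mu+\gamma+\Lambda(n/\mu)+O(1/m).
\]
The bound follows because $\Lambda$ is Lipschitz and $n/\mu-n/m=O(n\sqrt{\ln m}/m^{3/2})$.

For $n>m^2$, split the deck into $\lceil n/m^2\rceil$ nearly equal blocks and deal them in turn. The turn number identifies the block. Since $\Lambda(u)=cu+O(1)$, a block of $n'=\Theta(m^2)$ cards costs at most $cn'/m+O(n'\sqrt{\ln m}/m^{3/2})$. Summing over the blocks gives the bound.
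\end{proof}

\section{The Optimal Constant in Constant Time}\label{sec:fast}

We work in the word RAM model of~\cite{MN25}. A word holds a card label, the turn number is given, and a uniform integer from a word-sized range can be sampled in constant time. A constant number of scratch registers are available within a turn. Everything kept between turns, including tables, counts towards the $m$ bits. We use one data structure.

\begin{proposition}[{\cite[Section 4]{MN25}}]\label{prop:subset}
A subset of $[d]$ can be maintained in $O(d)$ bits so that insertion, deletion and uniform sampling take worst-case constant time.
\end{proposition}

\subsection{A Single Mini-Deck}

Set
\[
b=\lfloor\sqrt{\log_2m}\rfloor,\qquad b'=\lceil\sqrt b\,\rceil,\qquad L=b^5,\qquad w=(\zeta(2)-1)b+b^{5/6}.
\]
A mini-deck has at most $L$ cards, numbered consecutively. Its \emph{buffer} consists of its $b$ smallest remaining cards $x_1>\dots>x_b$. Define
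\[
\Delta_i=x_i-x_{i+1}-1,\qquad W=\sum_{i=1}^{b-1}\Delta_i\ln(b/i).
\]

\begin{construction}[Mini-Deck]
If more than $b$ cards remain, start a \emph{run}: repeatedly draw a uniform card from the buffer. The run stops when $W>w$, which we call an \emph{overflow}, or when only $b$ cards remain. Then \emph{drain} the $b$ cards now in the buffer and start over. If at most $b$ cards remain at the start, drain them directly.

To drain a set, draw uniformly from its $b'$ smallest remaining cards as long as at least $b'$ are left, and then draw the rest in increasing order.
\end{construction}

At the start of each run the drawn cards form an initial segment, so $W=0$. A drain that does not follow an overflow empties the mini-deck. In each unfinished state the next card is uniform over $b$, $b'$ or $1$ options. We call this number the \emph{weight} of the state.

\begin{claim}\label{cl:bits}
The state of a mini-deck can be stored in $cb+O(b^{5/6})$ bits.
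\end{claim}
\begin{proof}
The number of gap vectors with $W\le w$ is at most
\[
e^w\sum_\Delta e^{-W}=e^w\prod_{i=1}^{b-1}\frac1{1-i/b}=e^w\frac{b^b}{b!}\le e^{w+b}=2^{cb+O(b^{5/6})}.
\]
During a run we store the gap vector, $x_1$ and the size of the mini-deck. The drained set is specified by the last state of the run and the card drawn from it, or else it is an interval. Progress within a drain is specified by its largest drawn card and the at most $b'$ smaller cards that remain. All data other than the gap vector take $O(b'\log b)$ bits.
\end{proof}

\begin{claim}\label{cl:overflow}
Given the past, each run overflows with probability at most $p=Le^{-\Omega(b^{2/3})}$.
\end{claim}
\begin{proof}
View the buffer as $b$ slots that initially hold $1,\dots,b$, and ignore the stopping rules. In step $j\ge1$ a uniform slot gives up its card and receives card $b+j$. Compare this with a stationary buffer that follows the same rule at all steps $j\in\mathbb Z$, choosing the same slots for $j\ge1$. After step $0$ it holds distinct integers that are at most $b$. Place the true cards in the slots in the same relative order. Then every true slot holds a card at least as large as its stationary counterpart, and this remains so. The largest card is the same in both buffers. Since
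\[
W=\sum_{i=1}^{b-1}(x_1-x_{i+1}-i)\ln\frac{i+1}i,
\]
we get $W\le W'$ at every step, where $W'$ is the stationary value.

Read the slot choices backwards in time. Once $i$ distinct slots have been seen, each further choice is a repeat with probability $i/b$. So the stationary gaps are independent, with $\Pr[\Delta_i\ge j]=(i/b)^j$. The function $\phi(v)=v\ln(1/v)/(1-v)$ increases on $(0,1)$, and therefore
\[
\E W'=\sum_{i=1}^{b-1}\phi(i/b)\le b\int_0^1\phi=(\zeta(2)-1)b.
\]
Each term of $W'$ exceeds $x$ with probability at most $e^{-x}$. Bernstein's inequality gives $\Pr[W'>w]\le e^{-\Omega(b^{2/3})}$. Take a union bound over at most $L$ steps.
\end{proof}

\subsection{Many Mini-Decks}

\begin{construction}[Buffer Dealer]
Deal the deck in \emph{epochs} of $dL$ consecutive cards, the last of which may be shorter. Split each epoch into $d$ mini-decks by residue modulo $d$. In each turn, choose an unfinished mini-deck of the current epoch with probability proportional to its weight, and let it draw.
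\end{construction}

\paragraph{Implementation:}
The $d$ states are packed in an array. A table of $2^{O(b)}=m^{o(1)}$ bits lists the initial states and weights, and maps each state and option to the card, the next state and its weight. For each of the three weights we keep the set of mini-decks of that weight, using Proposition~\ref{prop:subset}, together with its size. A turn samples a weight class, a mini-deck in it and an option, and then updates the array and the sets.

A mini-deck that finishes is immediately reset for the next epoch and, if it has cards there, inserted into a second triple of sets. The two triples exchange roles at the end of the epoch. The epoch, the mini-deck sizes and the true card labels are computed from the turn number by arithmetic. So each turn takes constant time. By Claim~\ref{cl:bits} the memory used is $d(cb+O(b^{5/6}))+m^{o(1)}$, and we can choose $d$ with $db=(1-o(1))m/c$.

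\begin{proof}[Proof of Theorem~\ref{thm:fast}]
If the total weight is $D$, each possible card has probability $1/D$, even given the memory. Let the mini-decks of an epoch move independently in continuous time, each at a rate equal to its weight. The order of moves has the same law as in the construction, and the mean holding time is $1/D$. So the expected score in the epoch is at most $\E\max_i\Theta_i$, where $\Theta_i$ is the finishing time of mini-deck $i$.

Let $\ell$ be the largest mini-deck size in the epoch, and put $\theta=1-1/b$. Given the sequence of states of a mini-deck, its holding times are independent exponentials. The runs contribute a factor of at most $(1-\theta/b)^{-\ell}$ to $\E e^{\theta\Theta_i}$, and each drain contributes at most
\[
Q=(1-\theta/b')^{-b}(1-\theta)^{-b'}=e^{O(\sqrt b\ln b)}.
\]
There are at most $1+F$ drains, where $F$ is the number of overflows. By Claim~\ref{cl:overflow}, $\Pr[F\ge j]\le p^j$. Since $pQ\le1/2$ for large $m$, we have $\E Q^F\le2$. Hence
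\[
\E\max_i\Theta_i\le\frac1\theta\ln\Big(2dQ(1-\theta/b)^{-\ell}\Big)\le(1+o(1))\Big(\frac\ell b+\ln m\Big).
\]
There are at most $n/(dL)+1$ epochs, and their values of $\ell$ sum to at most $n/d+1$. As $\ln m=o(L/b)$, the total is at most $(1+o(1))(n/(db)+\ln m)$.
\end{proof}

\section{Tight Lower Bound}\label{sec:lower}

Fix a Dealer, and let it play against the myopic Guesser. The proof of Lemma~\ref{lem:time} gives a Markov chain on histories that fits in $m$ bits and whose expected duration is the score. We bound $\E\Theta$ for this chain.

\subsection{The Memory Occupied by a Draw}

Fix $\tau>0$. For $t<\tau$ define
\[
y(t)=1-e^{-(\tau-t)},\qquad G(t)=g(\tau-t),\qquad R_i(t)=\int_0^tr_i,\qquad U_i(t)=\int_0^t\frac{r_i}y.
\]
Then $G=-\ln y$, $y'=y-1$ and $G'=1/y-1$. Since $r_i\le1$,
\begin{equation}\label{eq:U}
U_i(t)\le R_i(t)+G(t).
\end{equation}
The quantity we want to bound is
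\[
Z_\tau=\sum_{i\in S_\tau}g(\tau-T_i).
\]
We first bound a related log-likelihood ratio,
\[
Y=\sum_{i\in S_\tau}\big(G(T_i)-U_i(T_i)\big)+\sum_iR_i(\tau).
\]

\begin{claim}\label{cl:Y}
$\E Y\le M+2\ln(2+\E N(\tau))$ and $\E\big(Y-M-2\ln(n+2)\big)_+\le1$.
\end{claim}
\begin{proof}
For $B\in\cF$ and $t<\tau$, let
\[
L_B(t)=\one[S_t\subseteq B]\exp\Big(\sum_{i\in S_t}G(T_i)-\sum_{i\in B}U_i(t)+\sum_iR_i(t)\Big).
\]
Between draws its derivative is $L_B\cdot(\sum_ir_i-\sum_{i\in B}r_i/y)$. A draw multiplies it by $1/y$ if the card is in $B$, and by $0$ otherwise. So its drift is zero. It is bounded on compact subintervals of $[0,\tau)$, and thus $\E L_B(t)=1$. On the event $S_\tau=B$ it tends to $e^Y$ almost surely as $t\uparrow\tau$. Fatou's lemma gives $\E[e^Y\one[S_\tau=B]]\le1$.

The weights $2^{-m}(|B|+2)^{-2}$ sum to at most $1$ over $\cF$. Hence
\[
\E\exp\big(Y-M-2\ln(N(\tau)+2)\big)\le1.
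\]
The first assertion follows from Jensen's inequality, and the second from $x_+\le e^x$.
\end{proof}

\begin{lemma}\label{lem:Z}
$\E Z_\tau\le M+2\ln(2+\E N(\tau))$.
\end{lemma}
\begin{proof}
Define
\[
X_i(t)=\begin{cases}U_i(t)y(t)-R_i(t),&t<T_i,\\ U_i(T_i)-R_i(T_i),&t\ge T_i.\end{cases}
\]
We have $X_i(0)=0$. By~\eqref{eq:U}, $U_i(t)y(t)\to0$ as $t\uparrow\tau$, so $X_i$ extends to time $\tau$ and
\begin{equation}\label{eq:ZY}
Z_\tau=Y+\sum_iX_i(\tau).
\end{equation}
Before $T_i$, the derivative of $X_i$ is $-U_i(1-y)$. Its jump at $T_i$ is $U_i(1-y)$, which is square integrable by~\eqref{eq:U}. So its drift before $T_i$ is
\begin{equation}\label{eq:drift}
-(1-r_i)U_i(1-y)\le0.
\end{equation}
Thus $\E X_i(\tau)\le0$, and Claim~\ref{cl:Y} finishes the proof.
\end{proof}

This already gives the sharp constant.

\begin{lemma}\label{lem:leading}
$\E\Theta\ge(1-O(m^{-1/2}))\,cn/m-\sqrt m$.
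\end{lemma}
\begin{proof}
Let $L=\sqrt m$. Since $\rho*g=1$, almost surely $N(L)=\int_0^L\rho(L-\tau)Z_\tau\,d\tau$. Lemma~\ref{lem:Z} and~\eqref{eq:rho} give
\[
\E N(L)\le\Big(\frac L{\zeta(2)}+1\Big)\big(M+2\ln(2+\E N(L))\big).
\]
This forces $\E N(L)=O(m^{3/2})$. Substituting back, $\E N(L)\le D$ with $D=(1+O(m^{-1/2}))Lm/c$.

The chain restarted from any history is a timed shuffle of the remaining cards that fits in $m$ bits. So the same bound holds in every window $(jL,(j+1)L]$, conditionally on the past. Therefore
\[
n\le D\sum_{j\ge0}\Pr[\Theta>jL]\le D\Big(\frac{\E\Theta}L+1\Big).\qedhere
\]
\end{proof}

\subsection{The Beginning of the Game}

Lemma~\ref{lem:Z} is too weak for the additive term. It charges early draws little, and so leaves room for a Dealer that draws many cards at once and then pauses. But a pause makes the drift~\eqref{eq:drift} negative. We use this slack to charge all draws before time $\sigma$ the same amount.

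For $x\ge0$ and $\tau=\sigma+x$, put
\[
\bar g(x)=2\int_0^\sigma e^{-s}g(\tau-s)\,ds,\qquad\bar Z_\tau=N(\sigma)\,\bar g(x)+\sum_{i:\,\sigma<T_i\le\tau}g(\tau-T_i).
\]
Since $2e^{-s}$ is a probability density on $[0,\sigma]$, we have $0\le\bar g\le g$. Also $\bar g(0)=2k(\sigma)=2\ln2$.

Fix $\tau\ge\sigma$ and let $q=e^{-(\tau-\sigma)}$. For $t<\sigma$ define
\[
z(t)=1-e^{-(\sigma-t)},\qquad\omega(t)=\frac1{z(t)}\int_t^\sigma e^{-(s-t)}G(s)\,ds,\qquad\kappa=\omega'.
\]
Then $1-y=q(1-z)$ and $\omega(0)=\bar g(\tau-\sigma)$. Differentiating $z\omega$ gives $\kappa z=\omega-G$.

\begin{claim}\label{cl:kappa}
$0\le\kappa\le q/y$ on $[0,\sigma)$.
\end{claim}
\begin{proof}
Using $G'(s)=qe^{-(\sigma-s)}/y(s)$ and exchanging the order of integration,
\[
z(t)^2\kappa(t)=\int_t^\sigma e^{-(s-t)}\big(G(s)-G(t)\big)ds=\int_t^\sigma G'(s)e^{-(s-t)}z(s)\,ds=qe^{-(\sigma-t)}\int_t^\sigma\frac{z(s)}{y(s)}\,ds.
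\]
This is nonnegative. The ratio $z/y=z/(1-q+qz)$ is nonincreasing in $s$, and $(\sigma-t)e^{-(\sigma-t)}\le z(t)$. So the last expression is at most $qz(t)^2/y(t)$.
\end{proof}

\begin{lemma}\label{lem:Zbar}
If $m\le n\le m^2$, then $\E(\bar Z_\tau-M)_+=O(\sqrt m\ln m)$ for every $\tau\ge\sigma$.
\end{lemma}
\begin{proof}
For $t<\sigma$ let $K_i(t)=\int_0^tr_i\kappa$. Claim~\ref{cl:kappa} and $r_i\le1$ give two bounds:
\begin{equation}\label{eq:K}
K_i(1-z)\le U_i(1-y),\qquad K_i(t)\le\omega(t)-\omega(0).
\end{equation}
Define
\[
\bar X_i(t)=\begin{cases}-K_i(t)z(t),&t<T_i,\\ \kappa(T_i)z(T_i)-K_i(T_i),&t\ge T_i,\end{cases}
\]
and keep $\bar X_i$ constant from time $\sigma$ on, at its limiting value. This value is $0$ if $T_i>\sigma$. If $T_i<\sigma$, it is at least $\omega(0)-G(T_i)$, by $\kappa z=\omega-G$ and the second bound in~\eqref{eq:K}. With~\eqref{eq:ZY} we obtain
\[
\bar Z_\tau\le Y+\sum_i\big(X_i(\tau)+\bar X_i(\tau)\big).
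\]

Before $\min(T_i,\sigma)$, the process $\bar X_i$ has derivative $K_i(1-z)-r_i\kappa z$, and its jump on a draw of $i$ is $\kappa z-K_i(1-z)$. So its drift is $(1-r_i)K_i(1-z)$. By~\eqref{eq:drift} and the first bound in~\eqref{eq:K}, the drift of $X_i+\bar X_i$ is nonpositive. Hence $\bar Z_\tau\le Y+\mathcal M$, where $\mathcal M$ is the sum~\eqref{eq:mart} with
\[
J_i(t)=U_i(1-y)+\one[t<\sigma]\big(\kappa z-K_i(1-z)\big).
\]

It remains to bound the variance of $\mathcal M$. For $t<\sigma$ we have $z\le y$, and so $\kappa z\le q\le2(1-y)$. Together with~\eqref{eq:U} and~\eqref{eq:K}, this gives
\[
0\le J_i\le(R_i+G+2)(1-y).
\]
Let $\xi_i=(R_i(T_i)+G(T_i)+2)\one[T_i\le\tau]$. The variable $R_i(T_i)$ is standard exponential and $T_i$ has density at most $1$, so $\Pr[\xi_i>2x+2]\le3e^{-x}$ for $x\ge1$. Since $(1-y)^2\le G$,
\[
\E\mathcal M^2\le(4\ln n+2)^2\,\E Z_\tau+\sum_i\E\big[\xi_i^2\one[\xi_i>4\ln n+2]\big].
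\]
The last sum is $O(1)$, and $\E Z_\tau=O(m)$ by Lemma~\ref{lem:Z}. Thus $\E|\mathcal M|=O(\sqrt m\ln m)$. The second assertion of Claim~\ref{cl:Y} completes the proof.
\end{proof}

\subsection{Comparison with the Release Profile}

We now show that no Dealer gets far ahead of the profile $m\nu$. Let $D(t)=N(t)-m\nu(t)$, $u=n/m$ and $t^*=t_u$.

\begin{claim}\label{cl:ahead}
If $m\le n\le m^2$, then $\E D(t)_+=O(u\sqrt m\ln m)$ for all $t\in[\sigma,t^*]$.
\end{claim}
\begin{proof}
On $[0,\sigma]$ we have $\beta(s)=e^{-s}$, and $\nu(\sigma)=1/2$. So Lemma~\ref{lem:profile}(2) says that
\[
M=m\nu(\sigma)\bar g(x)+m\int_\sigma^{\sigma+x}g(\sigma+x-s)\,d\nu(s)\qquad(x\ge0).
\]
Subtracting this from the definition of $\bar Z$,
\[
\bar Z_{\sigma+x}-M=D(\sigma)\bar g(x)+\int_{(\sigma,\sigma+x]}g(\sigma+x-s)\,dD(s).
\]
At $x=0$ this gives $D(\sigma)=(\bar Z_\sigma-M)/(2\ln2)$. Convolving with $\rho$ gives, almost surely,
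\[
D(\sigma+x)=\big(1-(\rho*\bar g)(x)\big)D(\sigma)+\int_0^x\rho(x-s)(\bar Z_{\sigma+s}-M)\,ds.
\]
Here $\rho\ge0$ and $0\le\rho*\bar g\le\rho*g=1$. Take positive parts and expectations, and apply Lemma~\ref{lem:Zbar}, \eqref{eq:rho} and $t^*=O(u)$.
\end{proof}

\begin{theorem}\label{thm:lower}
Against every Dealer with $m\le n$ bits of memory, the myopic Guesser scores at least $\ln m+\gamma+\Lambda(n/m)-O(n\ln^2m/m^{3/2})$ points in expectation.
\end{theorem}
\begin{proof}
For $n>m^2$ this follows from Lemma~\ref{lem:leading}, because $\Lambda(u)=cu+O(1)$ and $\sqrt m\le n/m^{3/2}$. So let $n\le m^2$, and put $\eta=u\ln m/\sqrt m$.

When $j$ cards remain, the total rate is at most $j$. Therefore
\begin{equation}\label{eq:split}
\E\Theta\ge\E\min(\Theta,t^*)+\E H_{n-N(t^*)}.
\end{equation}
Let $K=n-m\nu(t^*)=m\beta(t^*)$. Since $\nu'=\beta$ is bounded below, $n-m\nu(t)=\Omega(m(1+t^*-t))$ for $t\le t^*$. Claim~\ref{cl:ahead} and Markov's inequality give
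\[
\Pr[\Theta\le t]=\Pr[D(t)=n-m\nu(t)]=O\Big(\frac\eta{1+t^*-t}\Big)\qquad(\sigma\le t\le t^*).
\]
For $t<\sigma$ use the bound at $\sigma$. Integrating, and using $t^*=O(m)$, we find that the first term of~\eqref{eq:split} is at least $t^*-O(\eta\ln m)$.

For the second term, $n-N(t^*)=K-D(t^*)$. Concavity and $H_0=0$ give $H_{n-N(t^*)}\ge H_K(1-D(t^*)_+/K)$. So this term is at least $\ln K+\gamma-O(\eta\ln m)$. Finally, $t^*+\ln K=\ln m+\Lambda(u)$ by Lemma~\ref{lem:profile}(3), and $\eta\ln m=n\ln^2m/m^{3/2}$.
\end{proof}

\paragraph{Summing up:}
Theorems~\ref{thm:upper} and~\ref{thm:lower}, with Lemma~\ref{lem:profile}(3), prove Theorem~\ref{thm:main}. Corollary~\ref{cor:main} follows by substitution, with
\[
c_0=\gamma-\frac c2+\frac{\ln2}2-\frac{\zeta(3)}{\zeta(2)}-\ln c.
\]

\section{Open Questions}

Theorem~\ref{thm:main} gives the value up to a relative error of $O(\ln^2m/\sqrt m)$. We do not know the true size of this error.

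\medskip\noindent\textbf{Question:} For $n$ much larger than $m$, how fast does $mV(n,m)/n$ approach $\pi^2/(6\ln2)$?

\medskip\noindent
The Buffer Dealer matches the value only to first order.

\medskip\noindent\textbf{Question:} For $m=\alpha n$, can a constant-time Dealer concede only $V(n,m)+o(1)$ points?

\medskip\noindent
Our Guesser, like that of~\cite{MN25}, is computationally unbounded. Their question of whether one-way functions are needed to beat the bound against efficient Guessers is not addressed here.

\end{document}
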